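\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\darea}{dA}
\DeclareMathOperator{\Area}{Area}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\kc}{\mathfrak{c}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\cmG}{\widetilde{\mathcal{G}}}
\newcommand{\cmS}{\widetilde{\mathcal{S}}}
\newcommand{\cmP}{\widetilde{\mathcal{P}}}
\newcommand{\cg}{\widetilde{g}}
\newcommand{\ch}{\widetilde{h}}
\newcommand{\cj}{\widetilde{\jmath}}
\newcommand{\cH}{\widetilde{H}}
\newcommand{\cI}{\widetilde{I}}
\newcommand{\cnabla}{\widetilde{\nabla}}
\newcommand{\cDelta}{\widetilde{\Delta}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\onabla}{\overline{\nabla}}
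\newcommand{\ev}{\mathrm{ev}}
\newcommand{\defn}[1]{{\boldmath\bfseries#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Conformal invariants of submanifolds by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Case, Khaitan, Lin, Tyrrell, and Yuan that a $k$-dimensional conformal submanifold has a formally unique extrinsic ambient space whose natural scalars of homogeneity at least $-k$ are conformal invariants.
Existence, uniqueness, and invariance all follow from one anisotropic rescaling and the formula for a flat Laplacian.
A second rescaling, combined with a reflection, gives short proofs of their construction of renormalized extrinsic curvature integrals and of their Gauss--Bonnet--Chern formula for the renormalized area.
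\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Conformal invariants of a submanifold can be found by extending it to a minimal submanifold of a larger space.
Graham and Witten~\cite{GW} and Graham and Reichert~\cite{GR} did this in a Poincar\'e--Einstein space, obtaining the renormalized area and higher-dimensional Willmore energies.
Case, Graham, and Kuo~\cite{CGK} lifted that extension to the ambient space of Fefferman and Graham~\cite{FG}.
Recently Case, Khaitan, Lin, Tyrrell, and Yuan~\cite{CKLTY} built the lift directly and used it to produce and compute local and global invariants.

The purpose of this paper is to simplify the proofs in~\cite{CKLTY}.
Our main concern is the following result~\cite[Theorem~1.1]{CKLTY}:

\begin{theorem}
\label{thm:main}
Suppose that $1 \leq k<n$ and $n \geq 3$.
Fix a conformal submanifold $j \colon \Sigma^k \to (M^n,\kc)$ and an ambient space $(\cmG,\cg)$ for $(M,\kc)$.
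\begin{enumerate}
\item The tautological immersion of metric bundles extends to a formally minimal, dilation-equivariant immersion $\cj \colon \cmS \to (\cmG,\cg)$ whose induced metric is pre-ambient for $(\Sigma,j^\ast\kc)$. The extension is formally unique.
\item Each natural submanifold scalar $\cI$ of homogeneity $w \geq -k$ in dimensions $(k+2,n+2)$ restricts to a conformal submanifold scalar $\iota^\ast\cI$ of weight $w$ in dimensions $(k,n)$.
\end{enumerate}
\end{theorem}

The signature is arbitrary, $\Sigma$ may be noncompact, and $j$ need not be injective.
Theorems~\ref{thm:ambient} and~\ref{thm:scalars} below are the precise forms of the two parts.
For odd $k$ we obtain a larger range in Part~(2): all $w>-n$ if $n$ is even, and all $w$ if $n$ is odd.

Part~(1) goes back to~\cite{CGK}, where it is deduced from the asymptotics of minimal submanifolds of Poincar\'e spaces.
The direct proof in~\cite[Section~3]{CKLTY} computes the second fundamental form of $\cj$ from the ambient Christoffel symbols and the normal projection, and follows its components through a recursion.
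Part~(2) is proved in~\cite[Section~4]{CKLTY} by tracking the undetermined Taylor coefficients through every covariant derivative of the second fundamental form, invoking the corresponding result for the ambient curvature~\cite[Proposition~6.2]{FG}, and counting indices in complete contractions.

We replace all of these computations by Lemma~\ref{lem:grade}.
The rescaling $(t,z,\rho) \mapsto (t,sz,s^2\rho)$ grades the Taylor coefficients of the ambient metric and of the function whose graph is $\cj$.
The $m$-th coefficient of that function and the $m$-th equation for minimality have the same grade.
The coefficient therefore enters the equation linearly, with a factor that can be read off in flat space.
This gives Part~(1).
A scalar of homogeneity $w$ has grade $-w$, whereas every undetermined coefficient has grade greater than $k$.
This gives Part~(2).
Beyond textbook facts, we use the construction of the ambient metric and the characterization of natural submanifold scalars by Graham and Kuo~\cite{GK}.
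Both are also used in~\cite{CKLTY}.

Grading Taylor coefficients by a rescaling is a classical device; see Atiyah, Bott, and Patodi~\cite{ABP} and, for anisotropic gradings, Chern and Moser~\cite{CM}.
The contribution of the tensor indices to our grade is the \emph{strength} of~\cite[Chapter~6]{FG}.
The simplification comes from applying the grading to the Taylor coefficients themselves, so that no curvature tensor has to be examined.

We also prove the other two main results of~\cite{CKLTY}.
The first evaluates some of the invariants of Theorem~\ref{thm:main}; our convention is $\Delta = -\tr\nabla^2$.

\begin{theorem}
\label{thm:einstein}
Let $2 \leq k<n$, and let $\cmP$ be a linear combination of complete contractions of $a$ copies of $\widetilde{L}$ and $b$ projections of $\widetilde{\Rm}$.
Suppose that $j \colon \Sigma^k \to (M^n,g)$ is minimal and that $\Ric^g=(n-1)\lambda g$.
If $a+2b+2c \leq k$, then in the metric $j^\ast g$,
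\[
\iota^\ast\cDelta^c\cmP = \prod_{s=0}^{c-1}\bigl( \Delta + (a+2b+2s)(k-a-2b-2s-1)\lambda \bigr)\,\iota^\ast\cmP .
\]
\end{theorem}

Here we claim no new idea: the proof is that of~\cite{CKLTY24,CKLTY}, phrased in terms of warped products.
The second result produces global invariants:

\begin{theorem}
\label{thm:renormalize}
Let $j \colon \Sigma^k \to (M^n,g_+)$ be conformally compact and minimal, where $g_+$ is a conformally compact Einstein metric and $k \geq 2$ is even.
For each natural submanifold scalar $I$ there is a number $\mathscr{I}$ such that, for every geodesic defining function $r$,
\[
\int_{\{ r \circ j>\varepsilon \}} I \darea = \sum_{i=0}^{k/2-1} a_{(2i)}\varepsilon^{2i+1-k} + \mathscr{I} + o(1)
\]
as $\varepsilon \to 0^+$.
Only the constants $a_{(2i)}$ depend on $r$.
\end{theorem}

The proof in~\cite[Section~6]{CKLTY} follows Albin~\cite{Albin} in recording the parity of each component of the connection and the curvature.
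We instead compare $(j,g_+)$ with a pair for which reflection across the boundary is an exact isometry.
For $I=1$ the number $\mathscr{I}$ is the renormalized area $\mathscr{A}$, and the same comparison gives~\cite[Corollary~1.4]{CKLTY} directly from Chern's formula:

\begin{corollary}
\label{cor:area}
In the setting of Theorem~\ref{thm:renormalize}, with $j^\ast g_+$ Riemannian, the scalars $\mP_{\ell,k} := \iota^\ast\cDelta^{k/2-\ell}\Pf_\ell(\Rm^{\cj^\ast\cg})$, $1 \leq \ell \leq k/2$, are integrable and
\[
(2\pi)^{k/2}\chi(\Sigma) = (-1)^{k/2}(k-1)!!\,\mathscr{A} + \sum_{\ell=1}^{k/2} \frac{2^{\ell-k/2}(\ell-1)!}{(k/2-1)!}\int_\Sigma \mP_{\ell,k}\darea .
\]
\end{corollary}

Earlier formulas of this type, for $k=2$ and $k=4$, are in~\cite{AM,Tyrrell,CGKTW}.

The remaining sections are arranged as follows.

Section~\ref{sec:bg} fixes notation and states the two results quoted for Theorem~\ref{thm:main}.

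Sections~\ref{sec:ambient} and~\ref{sec:scalars} prove the two parts of Theorem~\ref{thm:main}.

Section~\ref{sec:einstein} proves Theorem~\ref{thm:einstein}.

Sections~\ref{sec:renormalize} and~\ref{sec:area} prove Theorem~\ref{thm:renormalize} and Corollary~\ref{cor:area}, respectively.

\section{Background}
\label{sec:bg}

In this section we collect the definitions, which agree with those of~\cite{CKLTY}, and the results that we take from~\cite{FG,GK}.

\subsection{Pseudo-Riemannian submanifolds}

By a submanifold we mean an immersion $j \colon \Sigma^k \to (M^n,g)$, $k<n$, for which $h := j^\ast g$ is nondegenerate.
We write $L$ for its second fundamental form, $H := \frac{1}{k}\tr_hL$ for its mean curvature vector, $\onabla$ for the induced connections, and $\exp^\perp$ for the normal exponential map.
If a function $\phi$ vanishes on the submanifold, then $\nabla^2\phi + d\phi(L)=0$ on $T\Sigma$, so
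\begin{equation}
\label{eqn:H}
k\,d\phi(H) = -\tr_h\nabla^2\phi .
\end{equation}

A \defn{natural submanifold scalar} $I$ is a universal linear combination of complete contractions of the tensors $\onabla{}^iL$ and the tangential and normal projections of the tensors $\nabla^i\Rm$.
It has \defn{homogeneity} $w$ if $I^{j,c^2g}=c^wI^{j,g}$ for constants $c>0$.
It is a \defn{conformal submanifold scalar} of weight $w$ if the same holds for positive functions $c$.
Natural submanifold scalars are local and diffeomorphism invariant.
We need just one further property, which holds in any coordinates $z=(x,y) \in \bR^k \times \bR^{n-k}$ in which the submanifold is a graph $y=u(x)$:
\begin{itemize}
\item[(P)] $I$ and the components of $H$ are universal polynomials in the components of $g^{-1}$ and $h^{-1}$ and the partial derivatives, of order $\geq 0$, of $g_{ab}$ and $du$.
\end{itemize}
Indeed, such polynomials are closed under differentiation along the graph, and they include the Christoffel symbols, the components of $\nabla^i\Rm$, and the tangential projection $h^{\alpha\beta}\partial_\alpha j^a\,\partial_\beta j^c\,g_{cb}$.

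A chart $z^a=(x^\alpha,y^{\alpha'})$ is \defn{adapted} to a local sheet of $j$ if the sheet is $\{y=0\}$ and $g_{\alpha\alpha'}=0$ on it.
Examples are the \defn{Fermi charts} $(x,y) \mapsto \exp^\perp(y^{\alpha'}e_{\alpha'}(x))$, where $(e_{\alpha'})$ is a local frame of $N\Sigma$.
We say that a quantity is \defn{polynomial in $g$} if a single polynomial in $g^{\alpha\beta}$, $g^{\alpha'\beta'}$, and the $\partial^Jg_{ab}$ computes it along $\{y=0\}$ in every adapted chart of every submanifold.
This property is preserved by $\partial_x$.

\begin{proposition}[{\cite[Theorem~1.3]{GK}}]
\label{prop:GK}
An isometry-invariant scalar that is polynomial in $g$ is a natural submanifold scalar.
\end{proposition}

The signature is fixed in~\cite{GK}.
The resulting identity is between rational functions of the Taylor coefficients of $g$, so it persists in every signature.

\subsection{Conformal manifolds}

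The \defn{metric bundle} of a conformal manifold $(M^n,\kc)$ is $\mG := \{ g_p : p \in M,\ g \in \kc \}$.
A choice of $g \in \kc$ identifies $(t,p) \in \bR_+ \times M$ with $t^2g_p \in \mG$.
The \defn{dilations} of $\mG \times \bR$ are $\delta_s(t,p,\rho) := (st,p,\rho)$, and $\iota$ denotes the inclusion of $\mG$ as $\{\rho=0\}$.
A \defn{pre-ambient space} is a dilation-invariant neighborhood $\cmG$ of $\mG$ with a metric $\cg$ such that $\delta_s^\ast\cg=s^2\cg$ and $\iota^\ast\cg=t^2g$.
Such neighborhoods are shrunk without comment.
A \defn{gauge transformation} is a dilation-equivariant diffeomorphism between two of them that fixes $\mG$ pointwise.

To treat both parities at once, set
\[
n^\ast := n \quad\text{if $n$ is even}, \qquad n^\ast := \infty \quad\text{if $n$ is odd},
\]
and define $k^\ast$ in the same way.
The indices $0$ and $\infty$ refer to $t$ and $\rho$.
A symmetric tensor $S$ is $O^+(\rho^m)$ if it is $O(\rho^m)$ and $S_{00}$, $S_{0a}$, and $g^{ab}S_{ab}$ are $O(\rho^{m+1})$.
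For $n \geq 3$, an \defn{ambient space} is a pre-ambient space with $\Ric(\cg)=O^+(\rho^{n^\ast/2-1})$.
An \defn{ambient equivalence} is a gauge transformation $\Phi$ with $\Phi^\ast\cg_2-\cg_1=O^+(\rho^{n^\ast/2})$.

\begin{proposition}[{\cite[Theorem~2.3, Chapter~3]{FG}}]
\label{prop:FG}
Let $n \geq 3$.
Any two ambient spaces for $(M^n,\kc)$ are ambient equivalent.
For each $g \in \kc$ there is an ambient metric
\[
\cg^{\,\circ} = 2\rho\,dt^2 + 2t\,dt\,d\rho + t^2g_\rho, \qquad g_0=g,
\]
and the tensors $\partial_\rho^mg_\rho\rvert_{\rho=0}$, $0<2m<n^\ast$, are universal linear combinations of contractions of $g$, its curvature, and the covariant derivatives of its curvature.
\end{proposition}

A \defn{conformal submanifold} $j \colon \Sigma \to (M,\kc)$ is a submanifold with respect to the metrics in $\kc$.
Let $\mS$ be the metric bundle of $(\Sigma,j^\ast\kc)$.
In the trivializations given by $j^\ast g$ and $g$, the \defn{tautological immersion} $\mS \to \mG$ is $(t,p) \mapsto (t,j(p))$.

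\section{The extrinsic ambient space}
\label{sec:ambient}

In this section we prove Part~(1) of Theorem~\ref{thm:main}.
Fix a conformal submanifold $j \colon \Sigma^k \to (M^n,\kc)$, $n \geq 3$, and set
\[
\mu := \tfrac{1}{2}\min\{k^\ast,n^\ast\} .
\]

\begin{definition}
An \defn{extension} of $j$ is a dilation-equivariant immersion $\cj \colon \cmS \to (\cmG,\cg)$ into an ambient space for $(M,\kc)$ that restricts to the tautological immersion on $\mS$ and makes $(\cmS,\cj^\ast\cg)$ a pre-ambient space for $(\Sigma,j^\ast\kc)$.
It is \defn{formally minimal}, or an \defn{extrinsic ambient space}, if $\cH=O(\rho^{k^\ast/2})$.

Two extensions are \defn{extrinsic ambient equivalent} if there are a gauge transformation $\Psi \colon \cmS_1 \to \cmS_2$ and an ambient equivalence $\Phi \colon \cmG_1 \to \cmG_2$ such that $\cj_2 \circ \Psi$ and $\Phi \circ \cj_1$ agree modulo $O(\rho^{\mu+1})$ in local coordinates.
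\end{definition}

In~\cite{CKLTY} the differentials of these two maps are required to agree modulo $O(\rho^\mu)$, and to one more order in the directions of $\mS$.
That condition is the same as ours, because the maps coincide on $\mS$.

\begin{theorem}
\label{thm:ambient}
Every ambient space for $(M,\kc)$ is the target of an extrinsic ambient space for $j$.
Any two extrinsic ambient spaces for $j$ are extrinsic ambient equivalent, and $\Phi$ can be taken to be the identity if they have the same target.
\end{theorem}

We begin with the local lemma on which the whole proof rests.
Work near the point $o := (1,0,0)$ of $\bR_+ \times \bR^n \times \bR$, with coordinates $(t,z,\rho)$ and $z=(x,y)$.
Consider a metric $\cg$ with $\delta_s^\ast\cg=s^2\cg$ and a graph
\[
y = u(x,\rho), \qquad u \sim \sum_{m \geq 1}u_m(x)\rho^m ,
\]
with induced metric $\ch$.
Put $\lVert 0 \rVert := 0$, $\lVert a \rVert := 1$, and $\lVert\infty\rVert := 2$.
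We regard the Taylor coefficients at $o$ as variables and give each a \defn{grade}:
\begin{align*}
\partial_z^J\partial_\rho^m\cg_{AB}(o) & \quad\text{has grade}\quad \lvert J \rvert + 2m + \lVert A \rVert + \lVert B \rVert - 2 , \\
\partial_x^Ju_m(0) & \quad\text{has grade}\quad \lvert J \rvert + 2m - 1 .
\end{align*}
Call $(\cg,u)$ \defn{normalized} if its variables of grade $\leq 0$ are those of
\[
\cg^{\,\flat} := 2\rho\,dt^2 + 2t\,dt\,d\rho + t^2\bigl( g_{\alpha\beta}\,dx^\alpha dx^\beta + g_{\alpha'\beta'}\,dy^{\alpha'}dy^{\beta'} \bigr)
\]
for some constant invertible symmetric matrices $(g_{\alpha\beta})$ and $(g_{\alpha'\beta'})$.
A \defn{polynomial of grade $d$} is a universal polynomial in the variables of positive grade and in the entries of these two matrices and their inverses, which have grade zero, such that the grades in each monomial add up to $d$.

The graph is spanned at $o$ by $\partial_t$, $\partial_\alpha$, and $\partial_\rho+u_1^{\alpha'}\partial_{\alpha'}$.
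Thus, for a normalized pair, $\cg(o)$ and $\ch(o)$ both have the shape
\begin{equation}
\label{eqn:shape}
\begin{pmatrix} 0 & 0 & 1 \\ 0 & G & \ast \\ 1 & \ast & \ast \end{pmatrix},
\end{equation}
with $G=(g_{ab})$ and $G=(g_{\alpha\beta})$, respectively.
In particular, the graph is nondegenerate near $o$.
We record its mean curvature in the $\bR^{n-k}$-valued function
\[
E := (k+2)\,d(y-u)(\cH)\big\rvert_{t=1} \sim \sum_{m \geq 0}E_m(x)\rho^m .
\]
The components of $d(y-u)$ frame the conormal bundle, so $E$ and $\cH$ vanish to the same order in $\rho$.

\begin{lemma}
\label{lem:grade}
The following hold for normalized pairs $(\cg,u)$.
\begin{enumerate}
\item If $\cI$ is a natural submanifold scalar of homogeneity $w$, then $\cI(o)$ is a polynomial of grade $-w$.
\item For each $m \geq 1$,
\[
E_{m-1}(0) = m(k+2-2m)\,u_m(0) + Q_m ,
\]
where $Q_m$ is a polynomial of grade $2m-1$ involving only the variables of $\cg$ and of $u_1,\dotsc,u_{m-1}$.
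\end{enumerate}
\end{lemma}

\begin{proof}
The inverse of the matrix~\eqref{eqn:shape} is polynomial in $G^{-1}$ and the starred entries.
By homogeneity, a $t$-derivative of $\cg_{AB}$ at $t=1$ is a constant multiple of $\cg_{AB}$.
Property~(P) therefore shows that $\cI(o)$ and $E_{m-1}(0)$ are finite sums of polynomials of various grades.

For $s>0$ set
\[
\sigma_s(t,z,\rho) := (t,sz,s^2\rho), \qquad \cg^{\,s} := s^{-2}\sigma_s^\ast\cg, \qquad u^s := s^{-1}\sigma_s^\ast u .
\]
Passing from $(\cg,u)$ to $(\cg^{\,s},u^s)$ multiplies each variable of grade $d$ by $s^d$, and so preserves normalization.
The homothety $\sigma_s$ fixes $o$ and carries the graph of $u^s$ to that of $u$.
Hence $\cI(o)$ is multiplied by $s^{-w}$.
Also $\cH$ becomes $s^2\sigma_s^\ast\cH$ and $y-u$ becomes $s^{-1}\sigma_s^\ast(y-u)$.
Hence $E$ becomes $s\,\sigma_s^\ast E$, and $E_{m-1}(0)$ is multiplied by $s^{2m-1}$.
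Comparing powers of $s$ proves~(1) and shows that $E_{m-1}(0)$ has grade $2m-1$.

Among the variables of $u_m,u_{m+1},\dotsc$, only $u_m(0)$ has grade at most $2m-1$, and its grade is exactly $2m-1$.
Therefore $E_{m-1}(0)=Cu_m(0)+Q_m$, with $Q_m$ as stated and $C$ a matrix of grade zero.
To find $C$, take $\cg=\cg^{\,\flat}$ and $u=\epsilon\rho^mf$ with $f$ a constant vector.
We have
\[
\cg^{\,\flat} = 2\,dt\,dv + g_{ab}\,d(tz^a)\,d(tz^b), \qquad v := t\bigl( \rho - \tfrac{1}{2}g_{ab}z^az^b \bigr) .
\]
Thus $ty$ has zero Hessian and $\{y=0\}$ is totally geodesic.
Equation~\eqref{eqn:H} with $\phi=t(y-u)$ now gives, at $t=1$,
\[
E = \epsilon\tr_{\ch}\cnabla^2(t\rho^m)\,f = -\epsilon\,\cDelta(t\rho^m)\,f + O(\epsilon^2) ,
\]
where $\cDelta$ is the Laplacian of $\{y=0\}$.
On that submanifold $\ch^{00}=0$, $\ch^{0\infty}=t^{-1}$, $\ch^{\infty\infty}=-2\rho t^{-2}$, and the volume density is a constant multiple of $t^{k+1}$.
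So for $F=t\rho^m$,
\begin{align*}
-\cDelta F & = t^{-k-1}\Bigl( \partial_t\bigl(t^k\partial_\rho F\bigr) + \partial_\rho\bigl( t^k\partial_tF - 2\rho t^{k-1}\partial_\rho F \bigr) \Bigr) \\
& = m(k+2-2m)\,t^{-1}\rho^{m-1} .
\end{align*}
Hence $C$ is $m(k+2-2m)$ times the identity.
\end{proof}

To apply Lemma~\ref{lem:grade} we write extensions as normal graphs, as in~\cite{GR,CKLTY}.
Fix $g \in \kc$.
We say that $(\cj,\cg)$ is in \defn{standard form} if
\begin{equation}
\label{eqn:standard}
\cg - \cg^{\,\circ} = O^+(\rho^{n^\ast/2}) \qquad\text{and}\qquad \cj(t,p,\rho) = \bigl( t,\exp^\perp\xi(p,\rho),\rho \bigr) ,
\end{equation}
where $\xi(p,\rho) \in N_p\Sigma$ and $\xi(p,0)=0$.

\begin{lemma}
\label{lem:standard}
Gauge transformations of $\cmG$ and $\cmS$ put any extension in standard form.
The first can be chosen independently of $\cj$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:FG} takes care of $\cg$.
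By equivariance, $\cj=(ta,J,R)$, where $a,J,R$ depend only on $(p,\rho)$ and equal $1,j,0$ at $\rho=0$.
If $\partial_\rho R(p,0)$ vanished, then $\cj$ would be tangent to $\mG$ there and $\partial_t$ would lie in the kernel of $\cj^\ast\cg$.
So $\partial_\rho R(p,0) \neq 0$.

Since $\exp^\perp$ is a local diffeomorphism near the zero section, each curve $\rho \mapsto J(p,\rho)$ lifts uniquely, for small $\rho$, to a curve $\zeta(p,\rho)$ in $N\Sigma$ starting at $0_p$.
Near each $(p,0)$ the map $\zeta$ is $J$ followed by a local inverse of $\exp^\perp$, so $\zeta$ is smooth on a neighborhood of $\Sigma \times \{0\}$.
Let $\pi \colon N\Sigma \to \Sigma$ be the projection.
The map $F := (\pi\circ\zeta,R)$ is the identity on $\Sigma \times \{0\}$ and has invertible differential there.
By the inverse function theorem along a closed submanifold, it is a diffeomorphism between neighborhoods of $\Sigma \times \{0\}$.
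Composing $\cj$ with the inverse of the gauge transformation $(ta,F)$ gives~\eqref{eqn:standard} with $\xi=\zeta \circ F^{-1}$.
\end{proof}

In an adapted chart, a map $\cj$ in standard form is locally a graph $y=u(x,\rho)$ with $u(x,0)=0$.
In a Fermi chart, $u$ is the list of components of $\xi$.

\begin{proposition}
\label{prop:recursion}
Let $(\cj,\cg)$ be in standard form.
In an adapted chart centered at any point of $\Sigma$, the pair $(\cg,u)$ is normalized, and:
\begin{enumerate}
\item The variables of $\cg$ of grade less than $n^\ast$ are polynomial in $g$.
\item The map $\cj$ is formally minimal over the chart if and only if
\begin{equation}
\label{eqn:recursion}
u_m = -\frac{Q_m}{m(k+2-2m)} \qquad\text{for all integers } 1 \leq m \leq k^\ast/2 .
\end{equation}
\item In that case $u_m$ is polynomial in $g$ for all integers $1 \leq m \leq \mu$.
\end{enumerate}
\end{proposition}

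\begin{proof}
A nonzero Taylor coefficient of $\cg-\cg^{\,\circ}$ has $2m \geq n^\ast$, and it has $2m \geq n^\ast+2$ if $\lVert A \rVert+\lVert B \rVert<2$.
Its grade is therefore at least $n^\ast$.
So the variables of lower grade are those of $\cg^{\,\circ}$, and Proposition~\ref{prop:FG} gives the normalization and~(1).
Statement~(2) is Lemma~\ref{lem:grade} applied at each $x$; the denominator does not vanish in the stated range.
If $m \leq \mu$, then $Q_m$ has grade $2m-1<n^\ast$, so~(3) follows from~(1) and~(2) by induction on $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
For existence, we may assume by Proposition~\ref{prop:FG} that $\cg$ is as in~\eqref{eqn:standard}.
The recursion~\eqref{eqn:recursion} has exactly one solution in each Fermi chart.
Formal minimality does not depend on the chart, so these solutions define global sections $\xi_m$ of $N\Sigma$.
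Choose $\xi$ with Taylor series $\sum\xi_m\rho^m$, using Borel's lemma if $k$ is odd, and define $\cj$ by~\eqref{eqn:standard}.
This map is equivariant, is tautological on $\mS$, and is nondegenerate near $\mS$ by~\eqref{eqn:shape}.
Hence $\cj^\ast\cg$ is pre-ambient and $\cj$ is an extrinsic ambient space.

For uniqueness, put two extrinsic ambient spaces in standard form.
Their metrics then agree modulo $O^+(\rho^{n^\ast/2})$.
Their immersions agree modulo $O(\rho^{\mu+1})$ by Proposition~\ref{prop:recursion}(3).
\end{proof}

\section{Conformal submanifold scalars}
\label{sec:scalars}

In this section we deduce Part~(2) of Theorem~\ref{thm:main}.
Because $k \leq \min\{k^\ast,n^\ast-1\}$, it is contained in the following statement.

\begin{theorem}
\label{thm:scalars}
Let $\cI$ be a natural submanifold scalar in dimensions $(k+2,n+2)$ whose homogeneity satisfies $-w \leq \min\{k^\ast,n^\ast-1\}$.
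The function $\iota^\ast\cI$ on $\mS$ is the same for all extrinsic ambient spaces for $j$.
Its restriction to the section $j^\ast g$ of $\mS$, $g \in \kc$, is a conformal submanifold scalar of weight $w$.
\end{theorem}

\begin{proof}
Gauge transformations do not change $\iota^\ast\cI$, so we may use the standard form with respect to $g$.
Center an adapted chart at $p \in \Sigma$.
By Lemma~\ref{lem:grade}, the value $\iota^\ast\cI(1,p)=\cI(o)$ is a polynomial of grade $-w$.
It can therefore involve a variable of $\cg$ only if that variable has grade less than $n^\ast$.
It can involve a variable of $u_m$ only if $2m-1 \leq -w$, which forces $m \leq \mu$.
By Proposition~\ref{prop:recursion}, $\iota^\ast\cI(1,p)$ is polynomial in $g$.
In particular, it is isometry invariant and independent of the extrinsic ambient space.
By Proposition~\ref{prop:GK} it is a natural submanifold scalar.

Finally, $\delta_s^\ast\cg=s^2\cg$ and equivariance give $\iota^\ast\cI(t,p)=t^w\iota^\ast\cI(1,p)$.
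The section of $\mS$ determined by $e^{2\Upsilon}g$ is $t=e^{\Upsilon\circ j}$, so this is the required transformation law.
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Minimal submanifolds of Einstein manifolds}
\label{sec:einstein}

In this section we compute with the explicit extrinsic ambient space found in~\cite{CGK}.
Let $j \colon \Sigma^k \to (M^n,g)$ be minimal, with $\Ric^g=(n-1)\lambda g$ and $h := j^\ast g$.
Set $v := t\rho$ and
\[
\tau := t+\tfrac{\lambda}{2}v, \qquad \cg := 2\,dt\,dv+\tau^2g, \qquad \cj(t,p,\rho) := (t,j(p),\rho) .
\]
Both $\cg$ and $\ch := \cj^\ast\cg$ are warped products over a flat plane, and the warping function $\tau$ is linear with $\lvert d\tau \rvert^2=\lambda$.
Write $(g \wedge g)_{abcd} := 2(g_{ac}g_{bd}-g_{ad}g_{bc})$.
The warped product formulas~\cite[Chapter~7]{ONeill} give the identities of covariant tensors
\begin{equation}
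\label{eqn:warped}
\Rm^{\cg} = \tau^2\bigl( \Rm^g - \tfrac{\lambda}{2}g \wedge g \bigr), \quad \Rm^{\ch} = \tau^2\bigl( \Rm^h - \tfrac{\lambda}{2}h \wedge h \bigr), \quad \widetilde{L}=\tau^2L ,
\end{equation}
and, for $f \in C^\infty(\Sigma)$,
\begin{equation}
\label{eqn:laplacian}
\cDelta(\tau^wf) = \tau^{w-2}\bigl( \Delta - w(w+k-1)\lambda \bigr)f .
\end{equation}
Taking traces in~\eqref{eqn:warped} shows that $\cg$ is Ricci flat and $\cj$ is minimal.
Thus $\cj$ is an extrinsic ambient space, and Theorem~\ref{thm:scalars} allows us to compute with it.

\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
By~\eqref{eqn:warped}, $\cmP=\tau^{-a-2b}f$ for some $f \in C^\infty(\Sigma)$.
Apply~\eqref{eqn:laplacian} $c$ times and set $t=1$ and $\rho=0$.
\end{proof}

The same computation yields the pointwise identity behind Corollary~\ref{cor:area}, as in~\cite[Section~5]{CKLTY}.
Let $\delta^{a_1 \dotsm a_m}_{b_1 \dotsm b_m}$ denote the projection onto skew tensors, and set
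\[
\Pf_\ell(T) := 2^{-\ell}(2\ell-1)!!\,\delta_{b_1 \dotsm b_{2\ell}}^{a_1 \dotsm a_{2\ell}}\,T_{a_1a_2}{}^{b_1b_2} \dotsm T_{a_{2\ell-1}a_{2\ell}}{}^{b_{2\ell-1}b_{2\ell}} ,
\]
with $\Pf_0 := 1$ and $(-1)!! := 1$.
By the Gauss equation and Theorem~\ref{thm:scalars}, each $\mP_{\ell,k}$ is a conformal submanifold scalar of weight $-k$.

\begin{lemma}
\label{lem:pfaffian}
Let $k$ be even and put $c_\ell := 2^{\ell-k/2}(\ell-1)!/(k/2-1)!$.
For fixed $\lambda$ there is a natural submanifold scalar $f$ such that, for $j$ as above,
\[
\Pf_{k/2}(\Rm^h) = (k-1)!!\,\lambda^{k/2} + \sum_{\ell=1}^{k/2}c_\ell\mP_{\ell,k} + \Delta f .
\]
\end{lemma}

\begin{proof}
Set $T := \Rm^h-\frac{\lambda}{2}h \wedge h$, so that $\Rm^h=T+2\lambda\delta^{cd}_{ab}$.
In dimension $k$, tracing $k-2\ell$ pairs of indices of $\delta^{a_1 \dotsm a_k}_{b_1 \dotsm b_k}$ gives $\binom{k}{2\ell}^{-1}\delta^{a_1 \dotsm a_{2\ell}}_{b_1 \dotsm b_{2\ell}}$.
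The binomial theorem then yields
\[
\Pf_{k/2}(\Rm^h) = \sum_{\ell=0}^{k/2}(k-2\ell-1)!!\,\lambda^{k/2-\ell}\Pf_\ell(T) .
\]
On the other hand,~\eqref{eqn:warped} and~\eqref{eqn:laplacian} give
\[
\mP_{\ell,k} = \prod_{s=\ell}^{k/2-1}\bigl( \Delta+2s(k-2s-1)\lambda \bigr)\Pf_\ell(T) .
\]
The constant term of this polynomial in $\Delta$ is $c_\ell^{-1}(k-2\ell-1)!!\,\lambda^{k/2-\ell}$.
\end{proof}

\section{Renormalized extrinsic curvature integrals}
\label{sec:renormalize}

In this section we prove Theorem~\ref{thm:renormalize}; thus $k$ is even and $\Ric^{g_+}=-(n-1)g_+$.
On a collar with boundary defining coordinate $\varrho$, write $\mO(\varrho^a)$ for a term that is $O(\varrho^a)$ and remains so under repeated application of $\varrho\partial_\varrho$ and of tangential derivatives.
Call a function or tensor \defn{almost even} if, modulo $\mO(\varrho^{k-1/2})$, it extends smoothly across $\varrho=0$ and is invariant under the reflection $\varrho \mapsto -\varrho$.

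As in~\cite{CKLTY}, conformal compactness includes polyhomogeneity, and $M$ and $\Sigma$ are the interiors of compact manifolds with boundaries $\partial_\infty M$ and $\partial_\infty\Sigma$.
We use only the following three facts, which are also the starting point in~\cite{CKLTY}.
\begin{itemize}
\item[(A)] In a suitable collar, $\hg := \varrho^2g_+$ is an almost even metric with $\lvert d\varrho \rvert^2_{\hg}=1$ on $\partial_\infty M$.
Indeed, in a geodesic collar the expansion of $\hg$ is even before the terms $\varrho^{n-1}\log\varrho$ and $\varrho^{n-1}$ (see~\cite{CDLS} and~\cite[Chapter~4]{FG}), and $n-1 \geq k$.
\item[(B)] By the definition of a conformally compact submanifold, $\hh := j^\ast\hg$ is nondegenerate up to the boundary, and in this collar
\[
j(\varrho,p) = \bigl( \varrho,\exp^\perp U(\varrho,p) \bigr), \qquad U = \sum_{m=1}^kU_m\varrho^m + \mO(\varrho^{k+1/2}) .
\]
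Here $\exp^\perp$ is that of the boundary submanifold $\partial_\infty\Sigma \to \partial_\infty M$.
\item[(C)] Every geodesic defining function, that is, every defining function $r$ with $\lvert dr \rvert^2_{r^2g_+}=1$ near the boundary, equals $\varrho e^\omega$ with $\omega$ almost even; see~\cite[Lemma~2.2]{Graham} and~\cite[Lemma~2.1]{Guillarmou}.
\end{itemize}

In a Fermi chart $z=(x,y)$ along $\partial_\infty\Sigma$, the submanifold is a graph $y=u(\varrho,x)$, where $u$ lists the components of $U$.
Let $u^\ev$ be the sum of the terms $u_m\varrho^m$ with $m \leq k$ even, and let $\hg^\ev$ be a smooth reflection-invariant metric as in~(A).
We first recall, with a proof, the parity observed by Graham and Witten~\cite{GW}.

\begin{lemma}
\label{lem:even-graph}
If $j$ is minimal, then $u=u^\ev+\mO(\varrho^{k+1/2})$.
\end{lemma}

\begin{proof}
In terms of $\hg$, minimality reads $\varrho\widehat{H}+(\widehat{\nabla}\varrho)^\perp=0$.
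By~\eqref{eqn:H}, this is
\[
\mathcal{E}(\hg,u) := \varrho\tr_{\hh}\widehat{\nabla}^2(u-y) - k\langle d\varrho,d(u-y) \rangle_{\hg} = 0 .
\]
At $\varrho=0$ we have $\widehat{\nabla}\varrho=\partial_\varrho$.
Hence $u_1=0$, and so $\lvert d\varrho \rvert_{\hh}^2=1$ there.
Let $m$ be odd, $3 \leq m<k$, and suppose that the earlier odd coefficients vanish.
Then $u-u^\ev=u_m\varrho^m+\mO(\varrho^{m+1})$, whence
\[
0 = \mathcal{E}(\hg^\ev,u^\ev) + m(m-1-k)u_m\varrho^{m-1} + O(\varrho^m) .
\]
The first term is smooth, and it is odd in $\varrho$ by reflection symmetry.
As $m-1$ is even, $u_m=0$.
\end{proof}

Near infinity, let $\nu$ be the one-form $d\varrho/\varrho$ on $\Sigma$, normalized to have unit length for $j^\ast g_+$.

\begin{lemma}
\label{lem:even-scalar}
Let $j$ be minimal.
Let $f$ be a natural submanifold scalar of $(j,g_+)$ or, more generally, a linear combination of complete contractions in which factors $\onabla{}^i\nu$, $i \geq 0$, are also allowed.
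Then $f$ is almost even.
So are the densities $\varrho^k\darea/(d\varrho\,dx)$ and $\varrho^{k-1}d\sigma/dx$, where $d\sigma$ is the area element of the level sets of $\varrho$ in $\Sigma$.
\end{lemma}

\begin{proof}
Around a point $(\varrho_0,z_0)$ of the graph use the rescaled coordinates $\varrho' := \varrho/\varrho_0$ and $z' := (z-z_0)/\varrho_0$ (cf.~\cite{GL}).
In them the components of $g_+$ are $(\varrho')^{-2}\hg_{ab}(\varrho_0\varrho',z_0+\varrho_0z')$, the slope of the graph is still $du$, and $d\varrho/\varrho=d\varrho'/\varrho'$.
By~(P), with $\lvert d\varrho \rvert_{\hh}^{-1}$ adjoined to account for $\nu$,
\[
f = F\bigl( \varrho^{\lvert J \rvert}\partial^J\hg_{ab},\ \varrho^{\lvert J \rvert}\partial^Jdu \bigr) .
\]
Here $F$ is a universal function of finitely many arguments, smooth wherever $\hg$ and $\hh$ are nondegenerate and $\lvert d\varrho \rvert^2_{\hh}>0$.

Let $f^\ev$ be the corresponding scalar for the graph of $u^\ev$ in the metric $\varrho^{-2}\hg^\ev$.
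It is given by the same formula for both signs of $\varrho$, so it is smooth across $\varrho=0$.
It is even, because the reflection is an isometry that preserves this graph and $d\varrho/\varrho$.
By~(A) and Lemma~\ref{lem:even-graph}, the arguments of $F$ for $f$ and $f^\ev$ differ by $\mO(\varrho^{k-1/2})$.
Hence so do $f$ and $f^\ev$.
The two densities are smooth functions of $\hg_{ab}$ and $du$, and the same comparison applies to them.
\end{proof}

The last step is the argument of~\cite[Theorem~3.1]{Graham}.

\begin{proof}[Proof of Theorem~\ref{thm:renormalize}]
By Lemma~\ref{lem:even-scalar} there are smooth densities $\phi_i$ on $\partial_\infty\Sigma$ such that
\[
I\darea = \Bigl( \sum_{i=0}^{k/2-1}\phi_i\,\varrho^{2i-k} + O(\varrho^{-1/2}) \Bigr)d\varrho .
\]
By~(C) and Lemma~\ref{lem:even-graph}, $r \circ j$ is a smooth odd function of $\varrho$ modulo $\mO(\varrho^{k+1/2})$, with positive derivative at $\varrho=0$.
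Inverting it, we see that $r \circ j>\varepsilon$ means $\varrho>\varepsilon b(\varepsilon,p)$, where $b$ is positive and is smooth and even in $\varepsilon$ modulo $O(\varepsilon^{k-1/2})$.
Since $\varrho^{-1/2}$ is integrable,
\[
\int_{\{ r \circ j>\varepsilon \}}I\darea = \mathscr{I} + \sum_{i=0}^{k/2-1}\frac{\varepsilon^{2i+1-k}}{k-1-2i}\int_{\partial_\infty\Sigma}b^{2i+1-k}\phi_i + O(\varepsilon^{1/2}) ,
\]
where $\mathscr{I}$ is the constant term for the cutoff $\varrho>\varepsilon$ and does not involve $r$.
Modulo $O(\varepsilon^{1/2})$, the sum consists of negative odd powers of $\varepsilon$.
\end{proof}

\section{Computing the renormalized area}
\label{sec:area}

In this section we integrate the identity of Lemma~\ref{lem:pfaffian}.
We use Chern's formula~\cite{Chern}: if $(X^k,h)$ is a compact, even-dimensional Riemannian manifold with boundary, then
\[
(2\pi)^{k/2}\chi(X) = \int_X\Pf_{k/2}(\Rm^h)\darea + \int_{\partial X}\beta\,d\sigma ,
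\]
where $\beta$ is a universal linear combination of complete contractions of $\Rm^h\rvert_{T\partial X}$ and the second fundamental form of $\partial X$.
As in~\cite{Albin}, the boundary term will drop out by parity.

\begin{proof}[Proof of Corollary~\ref{cor:area}]
The density $\mP_{\ell,k}\darea$ is conformally invariant, so near infinity it can be computed from $\hg$.
By homogeneity, each monomial in its expression~(P) carries a total of $k$ derivatives of $\hg$ and $du$.
By~(A) and~(B), derivatives of order less than $k$ are bounded and those of order $k$ are $O(\varrho^{-1/2})$.
Hence $\mP_{\ell,k}$ is integrable.

Let $\Sigma_\varepsilon$ be the complement in $\Sigma$ of $\{\varrho<\varepsilon\}$; for small $\varepsilon$ it is a deformation retract of $\Sigma$.
Chern's formula, Lemma~\ref{lem:pfaffian} with $\lambda=-1$, and the divergence theorem give
\begin{multline*}
(2\pi)^{k/2}\chi(\Sigma) = (-1)^{k/2}(k-1)!!\Area(\Sigma_\varepsilon) + \sum_{\ell=1}^{k/2}c_\ell\int_{\Sigma_\varepsilon}\mP_{\ell,k}\darea \\
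+ \int_{\partial\Sigma_\varepsilon}\bigl( \beta+\langle \nu,df \rangle \bigr)\,d\sigma .
\end{multline*}
The second fundamental form of $\partial\Sigma_\varepsilon$ is, up to sign, the restriction of $\onabla\nu$.
Together with the Gauss equation, this shows that Lemma~\ref{lem:even-scalar} applies to the last integrand.
The last integral is therefore $\varepsilon^{1-k}$ times an almost even function of $\varepsilon$, and its expansion has no constant term.
Taking constant terms completes the proof.
\end{proof}

\end{document}
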